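# Counting statistics of the real Ginibre ensemble in arbitrary sets of finite perimeter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byun and Lee found the leading asymptotics of each joint cumulant of the numbers of real and non-real eigenvalues of an even-dimensional real Ginibre matrix in a centred disc. We extend their theorem to sets of finite perimeter, and more generally to test functions of bounded variation, in both even and odd dimension. The sets may cross the real axis and the spectral edge. We also strengthen the conclusion: the rescaled cumulant generating function converges on the whole real line and in a complex neighbourhood of the origin. This gives all joint cumulants, the optimal Berry–Esseen rate and a large deviation principle.

## 1. Introduction

Let $G_N$ be an $N\times N$ matrix with independent standard real Gaussian entries. Write $\mathbb D$, $\mathbb T$ and $\mathbb C_+$ for the open unit disc, the unit circle and the open upper half-plane, and $\mathcal H^1$ for length.

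### 1.1 Known results

The strongest result I know on the full spectrum is due to Byun and Lee [BL, Theorem 2.2]. For even $N$, they count the real and the non-real eigenvalues of $G_N/\sqrt N$ in a centred disc, of fixed radius or of radius $1-s/\sqrt{2N}$. They show that each joint cumulant of order at least two, divided by $\sqrt N$, has an explicit limit. This settled a conjecture in [ABES]. They leave general domains open, even for the variance [BL, Remark 5]. They also note that they have no conceptual explanation of why the real-axis terms cancel in the total count [BL, Remark 4].

The other relevant results are these.

* For bulk domains away from the real axis, Goel, Lopatto and Xie [GLX] found the variance and proved a central limit theorem. For general domains meeting the axis I know only upper bounds on the variance, such as the power saving in [CEK].
* Fluctuations of the real eigenvalues alone are treated in [FN, FS]. Large deviations of their total number, for even $N$, are treated in [KPTTZ, BJLS].
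* For the complex Ginibre ensemble, precise asymptotics are known for centred discs [Ch, FL]. The variance is known for sets of finite perimeter in the bulk; see [MMO] and its references.
* Two-term Szegő formulas for smooth domains, in settings without a spectral edge, are due to Oldfield [Ol] and Charles–Estienne [CE]. An extension of Oldfield's eigenvalue count beyond $C^2$ domains is announced in [Pl].

### 1.2 New results

Fix $s\in\mathbb R$ and a sequence
$$L=L_N=\sqrt N-s/\sqrt2+o(1).$$
We study the eigenvalues of $G_N/L$. The usual normalisation is $s=0$, and general $s$ covers the edge regime of [BL].

Call a pair of bounded Borel functions $\psi:\mathbb R\to\mathbb R$ and $\phi:\mathbb C_+\to\mathbb R$ *admissible* if $\psi\in BV(-R,R)$ and $\phi\in BV(\mathbb C_+\cap R\mathbb D)$ for every $R$. Summing over the eigenvalues of $G_N$, put
$$X_N=\sum_{\lambda\in\mathbb R}\psi(\lambda/L)+\sum_{\lambda\in\mathbb C_+}\phi(\lambda/L).$$
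Let $\phi_0$ be the trace of $\phi$ on $\mathbb R$, let $J_\phi\subset\mathbb C_+$ be its jump set, and let $[\phi]$ be its jump. On $\mathbb T$, the jump is the inner trace minus the outer trace.

With $q(y)=\frac12\operatorname{erfc}(y)$ and $s\in\mathbb R\cup\{\infty\}$, define
$$\Theta_s(x)=\frac1{\sqrt2\,\pi}\int_{-\infty}^s\Big[\log\big(1+(e^x-1)q(y)\big)-xq(y)\Big]dy,\qquad 
\Xi(x)=-\frac{\operatorname{Li}_{3/2}(1-e^x)+x}{\sqrt{8\pi}}.$$
These functions are holomorphic for $|\operatorname{Im}x|<\pi$ and vanish to second order at $0$. Since $\Theta_\infty$ is even, the sign of $[\phi]$ inside $\mathbb D$ will not matter. Set
$$\Lambda(t)=\int_{J_\phi\cap\mathbb D}\Theta_\infty(t[\phi])\,d\mathcal H^1+\int_{J_\phi\cap\mathbb T}\Theta_s(t[\phi])\,d\mathcal H^1+\int_{-1}^1\Xi\big(t(2\psi-\phi_0)\big)\,dx .$$

**Theorem 1.** Let $(\psi,\phi)$ be admissible and put $\Lambda_N(t)=N^{-1/2}\log\mathbb E\,e^{t(X_N-\mathbb EX_N)}$. Let $N\to\infty$ through all integers.

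(a) For every real $t$, $\Lambda_N(t)\to\Lambda(t)$.

(b) There is $\delta>0$ such that, for large $N$, $\mathbb Ee^{tX_N}$ has no zeros in the complex disc $|t|\le\delta$. On this disc $\Lambda_N\to\Lambda$ uniformly.

**Corollary 2.** Let $X_N,X_N^1,X_N^2,\dots$ come from admissible pairs.

(i) For $p\ge2$, the joint cumulant $\kappa(X_N^1,\dots,X_N^p)$ divided by $\sqrt N$ tends to
$$\Theta_\infty^{(p)}(0)\int_{\mathbb D\cap\mathbb C_+}\prod_i[\phi^i]\,d\mathcal H^1+\Theta_s^{(p)}(0)\int_{\mathbb T\cap\mathbb C_+}\prod_i[\phi^i]\,d\mathcal H^1+\Xi^{(p)}(0)\int_{-1}^1\prod_i(2\psi^i-\phi^i_0)\,dx.$$
Here the jumps are taken with a common orientation, and are zero off the jump sets. In particular, the centred statistics divided by $N^{1/4}$ are jointly asymptotically Gaussian. Also, $|\kappa_p(X_N)|\le C\,p!\,\delta^{-p}\sqrt N$ uniformly in $p\ge2$ and large $N$.

(ii) If $\Lambda''(0)>0$, the Kolmogorov distance between the standardised $X_N$ and the standard normal law is $O(N^{-1/4})$. This order is optimal when $X_N$ is integer-valued.

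(iii) The vector $N^{-1/2}(X_N^i-\mathbb EX^i_N)_{i\le d}$ satisfies a large deviation principle with speed $\sqrt N$. Its rate function is the Legendre transform of the function that sends $(t_1,\dots,t_d)$ to the value $\Lambda(1)$ for the pair $\sum_it_i(\psi^i,\phi^i)$.

**Counting in sets.** Let $D$ be a Borel set of locally finite perimeter that meets $\mathbb R$ in finitely many intervals, and let $D^\dagger$ be its mirror image in $\mathbb R$. Let $\mathcal N^{\rm r}$ and $\mathcal N^{\rm c}$ count the real and non-real eigenvalues of $G_N/L$ in $D$. Then $a\mathcal N^{\rm r}+b\mathcal N^{\rm c}$ is the statistic of the admissible pair
$$\psi=a1_D,\qquad \phi=b(1_D+1_{D^\dagger}).$$

Suppose, for example, that $\partial D\cap\mathbb R$ is finite and that the reduced boundary $\partial^*D$ meets $\mathbb T$ in zero length. Put $\mathcal P=\mathcal H^1(\partial^*D\cap\mathbb D)$. Then
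$$\Lambda(1)=|D\cap[-1,1]|\;\Xi(2a-2b)+\begin{cases}\frac12\mathcal P\,\Theta_\infty(2b)&\text{if }D=D^\dagger,\\[2pt] \mathcal P\,\Theta_\infty(b)&\text{if }\mathcal H^1(\partial^*D\cap\partial^*D^\dagger)=0.\end{cases}$$
Since $\Theta_\infty''(0)=1/(2\pi^{3/2})$, the variance of the total count divided by $\sqrt N$ tends to $\mathcal P/\pi^{3/2}$ in the first case and to half of that in the second. So the factor 2 discussed in [BL, Remark 2] comes from mirror symmetry. It is absent for a generic domain crossing the axis.

As another example, the number of eigenvalues with real part greater than $x\in(-1,1)$ has $\Lambda(t)=\sqrt{1-x^2}\,\Theta_\infty(2t)$.

Theorem 2.2 of [BL] is the case of Corollary 2(i) where $N$ is even and $D=r\mathbb D$, $0<r\le\infty$. Its constants are $\varkappa_p^{\rm r}=2^p\sqrt{2\pi}\,\Xi^{(p)}(0)$ and $\varkappa_p(s)=2^{p-1/2}\pi^{3/2}\Theta_s^{(p)}(0)$.

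### 1.3 Method

We show that, up to a factor $e^{o(\sqrt N)}$, the square of $\mathbb Ee^{tX_N}$ is a product of two determinants. The first is a generating function of the *complex* Ginibre ensemble (Section 3). The second lives on the real axis and has symbol $e^{t(2\psi-\phi_0)}-1$ (Section 4). This symbol vanishes when a conjugate pair next to the axis carries the same weight as two real eigenvalues, which explains the cancellation seen in [BL].

The direct estimates give only an upper bound for $|\mathbb Ee^{tX_N}|^2$. An exact identity coupling the sizes $N$ and $N+1$ gives a zero-free disc (Section 5). Complex analysis then turns the upper bound into an asymptotic equality (Section 6).

## 2. Preliminaries

Throughout, $\phi_L(z)=\phi(z/L)$, and similarly for other functions. On $\mathbb C$, $dz$ is area measure and $\partial=\frac12(\partial_x-i\partial_y)$. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms. In Sections 2–4, $n\to\infty$ and $L=\sqrt n-s/\sqrt2+o(1)$.

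### 2.1 Functions of bounded variation

Let $\mathcal B$ be the class of bounded Borel functions on $\mathbb C$ whose distributional gradient is a finite measure. For $\phi\in\mathcal B$ put
$$Q(\phi)=\operatorname{osc}\phi\cdot\big(\operatorname{osc}\phi+|\nabla\phi|(\mathbb C)\big).$$
We use the following standard facts [AFP, Chapter 3].

**(BV1)** Let $\phi\in\mathcal B$ be real. For $|\nabla\phi|$-a.e. $\xi$, the blow-ups $\phi(\xi+\varepsilon\,\cdot)$ converge in $L^1_{\rm loc}$ to a function $\phi^\xi$ as $\varepsilon\downarrow0$. Off $J_\phi$ the limit is constant. On $J_\phi$ it equals $\phi^\pm(\xi)$ on the half-planes $\{\pm z\cdot\nu(\xi)>0\}$, and $\nabla\phi=(\phi^+-\phi^-)\nu\,\mathcal H^1$ there. For $\mathcal H^1$-a.e. $\xi\in J_\phi\cap\mathbb T$ one may take $\nu(\xi)=-\xi$.

**(BV2)** A function $\phi\in BV(\mathbb C_+)$, extended by $\phi(\bar z)=\phi(z)$, lies in $BV(\mathbb C)$ and has $|\nabla\phi|(\mathbb R)=0$. For a.e. $x\in\mathbb R$, its blow-ups at $x$ converge in $L^1_{\rm loc}$ to the constant $\phi_0(x)$. The Gauss–Green formula holds in each half-plane with boundary values $\phi_0$.

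**(BV3)** If $F$ is Lipschitz on an interval containing the range of $\phi$, then $|\nabla(F\circ\phi)|\le\operatorname{Lip}(F)|\nabla\phi|$. For every bounded Borel $\Psi$,
$$\int(\phi(z+h)-\phi(z))\Psi(z)\,dz=\int_0^1\!\!\int\Psi(\xi-\tau h)\;h\cdot\nabla\phi(d\xi)\,d\tau .$$
(For test functions $\Psi$ this follows from the definition of $\nabla\phi$, so it is an identity of finite measures.)

### 2.2 The Ginibre projection

Let $e_j(z)=z^j/\sqrt{j!}$ and $u_j=\pi^{-1/2}e_je^{-|z|^2/2}$. The $u_j$ are orthonormal in $L^2(\mathbb C)$. Let $P$ be the orthogonal projection onto the span of $u_0,\dots,u_{n-1}$, let $K_n$ be its kernel, and put $k_z=K_n(\cdot,z)$. The kernel for $n=\infty$ is
$$K(z,w)=\pi^{-1}e^{-|z-w|^2/2+i\operatorname{Im}z\bar w}.$$

Stirling's formula and the inequality $j\log(j/\lambda)-j+\lambda\ge(\sqrt j-\sqrt\lambda)^2$ give
$$|u_j(z)|^2\le C(1+j)^{-1/2}e^{-(|z|-\sqrt j)^2}.\tag{1}$$
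From (1) and from the series for $K_n$, respectively,
$$\|k_z\|^2=K_n(z,z)\le Ce^{-(|z|-\sqrt n)_+^2/2},\qquad|K_n(z,w)|\le\pi^{-1}e^{-(|z|-|w|)^2/2}.\tag{2}$$

The kernel decays slowly along the edge. The next lemma controls this.

**Lemma 3.** For $1\le R\le\sqrt n$ and real or complex $\phi\in\mathcal B$,
$$\sup_z\int_{|w-z|>R}|K_n(z,w)|^2dw\le \frac CR,\qquad
\iint_{|z-w|>R}|K_n(z,w)|^2|\phi_L(z)-\phi_L(w)|^2\,dz\,dw\le\frac{CQ(\phi)L}R .$$
Also $\|[P,\phi_L]\|_2^2\le CQ(\phi)L$.

*Proof.* Let $\theta=\arg(z\bar w)\in[-\pi,\pi]$. Split $\{|z-w|>R\}$ into three regions.

*First region: $\max(|z|,|w|)>2\sqrt n$.* By (2) and $|K_n(z,w)|\le\|k_z\|\|k_w\|$, both the single and the double integral of $|K_n|^2$ over this region are $O(e^{-cn})$.

*Second region: $|z|,|w|\le2\sqrt n$ and $|\theta|\le R/(4\sqrt n)$.* Here $|z-w|^2\le(|z|-|w|)^2+R^2/4$. So (2) gives $|K_n|^2\le e^{-3|z-w|^2/4}$.

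*Third region: the rest, where $|\theta|>R/(4\sqrt n)$.* The numbers $|zw|^j/j!$ increase for $j\le n$ if $|zw|\ge n$, and decrease for $j\ge n$ otherwise. Apply Abel summation to $K_n$ in the first case and to $K-K_n$ in the second. This gives
$$|K_n(z,w)|\le|K(z,w)|+\frac{|u_n(z)u_n(w)|}{|\sin(\theta/2)|}.$$
The square of the last term, integrated in $w$ over this region, is at most $C|u_n(z)|^2\sqrt n/R$. By (1) this is at most $C/R$, and its integral in $z$ is $C\sqrt n/R$.

The first claim follows. For the second, treat the Gaussian terms with the bound
$$\int|\phi_L(z+h)-\phi_L(z)|^2dz\le C Q(\phi)L|h|,$$
which follows from (BV3). The same bound for $|h|\le1$, together with the case $R=1$, gives the last claim. ∎

For $\xi\in\mathbb C$, define the unitary operator $(U_\xi v)(z)=e^{-iL\operatorname{Im}z\bar\xi}\,v(z+L\xi)$. Put
$$K^\xi(z,w)=K(z,w)\times\begin{cases}1,&|\xi|<1,\\ q\big((z\bar\xi+\bar w\xi)/\sqrt2-s\big),&|\xi|=1,\\0,&|\xi|>1.\end{cases}$$
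These are the classical local limits of $K_n$. We need them in the following form.

**Lemma 4.** The kernel $K_n^\xi$ of $U_\xi PU_\xi^*$ tends to $K^\xi$ pointwise, and $K_n^\xi(\cdot,w)\to K^\xi(\cdot,w)$ in $L^2$ for each $w$. The operators $U_\xi PU_\xi^*$ converge strongly to an orthogonal projection $P^\xi$ with kernel $K^\xi$.

*Proof.* We have
$$K_n^\xi/K=e^{-\zeta}\sum_{j<n}\zeta^j/j!,\qquad \zeta=(z+L\xi)\overline{(w+L\xi)}.$$
This ratio is holomorphic in $(z,\bar w)$, and it is locally bounded uniformly in $n$ by (2). For $z=w$ it equals $\mathbb P(\mathrm{Poisson}(\zeta)<n)$, which has the stated limit by the law of large numbers or the central limit theorem. A function holomorphic in $(z,\bar w)$ is determined by its values on the diagonal, so Montel's theorem gives locally uniform convergence.

The first bound of Lemma 3 upgrades this to convergence in $L^2$. For $v\in L^1\cap L^2$, dominated convergence then shows that $\int v(w)K_n^\xi(\cdot,w)\,dw$ converges in $L^2$. This gives strong convergence. A strong limit of orthogonal projections is an orthogonal projection. ∎

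## 3. Toeplitz determinants with symbols of bounded variation

Write $T[g]=PgP$, acting on the range of $P$. By Andréief's identity, $\det T[g]=\mathbb E\prod_jg(\lambda_j)$ for the complex Ginibre ensemble of size $n$. So the next result also gives all cumulants for that ensemble in sets of finite perimeter, a question raised in [BL, Remark 5].

Let $S=\{t\in\mathbb C:|\operatorname{Im}t|<\eta\}$. Logarithms of determinants are the holomorphic branches that vanish at $t=0$.

**Proposition 5.** Let $\phi\in\mathcal B$ be real, with $\eta\|\phi\|_\infty\le1$. Locally uniformly on $S$, the operators $T[e^{t\phi_L}]^{-1}$ are bounded uniformly in $n$, and
$$\Phi_n(t):=\log\det T[e^{t\phi_L}]-t\operatorname{Tr}T[\phi_L]$$
satisfies
$$\frac{\Phi_n(t)}L\to\int_{J_\phi\cap\mathbb D}\Theta_\infty(t[\phi])\,d\mathcal H^1+\int_{J_\phi\cap\mathbb T}\Theta_s(t[\phi])\,d\mathcal H^1 .$$

*Proof.* The constants below depend only on a bound for $\|\phi\|_\infty$ and on a compact set containing $t$. The limit is holomorphic on $S$, because $\int_{J_\phi}[\phi]^2d\mathcal H^1<\infty$.

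*Step 1: a commutator formula.* Put $g=e^{t\phi_L}$. Since $\operatorname{Re}g\ge c>0$, the operator $W=(PgP+1-P)^{-1}$ has norm at most $C$. It commutes with $P$. Let
$$B=(1-P)gPW=gWP-P.$$
Since $PB=0$,
$$\Phi_n'(t)=\operatorname{Tr}(P\phi_LB)=\operatorname{Tr}([P,\phi_L]B).$$
Lemma 3 gives $\|B\|_2^2\le C\|[P,g]\|_2^2\le CQ(\phi)L$, and hence $|\Phi_n'|\le CQ(\phi)L$. By Vitali's theorem it suffices to find the limit of $\Phi_n'(t)/L$ for each fixed real $t$.

*Step 2: an integral against $\nabla\phi$.* In terms of kernels,
$$\Phi_n'(t)=\iint(\phi_L(w)-\phi_L(z))\Psi_n(z,w)\,dz\,dw,$$
$$\Psi_n(z,w)=K_n(z,w)\big(g(w)\langle Wk_z,k_w\rangle-K_n(w,z)\big).$$
We have $|\Psi_n|\le C$. By Cauchy–Schwarz and Lemma 3, the region $|z-w|>R$ contributes at most $CQ(\phi)LR^{-1/2}$. Applying (BV3) in the remaining region gives
$$\frac{\Phi_n'(t)}L=\int V_{n,R}(\xi)\cdot\nabla\phi(d\xi)+O\big(Q(\phi)R^{-1/2}\big),$$
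where, with $h$ regarded as a vector in $\mathbb R^2$,
$$V_{n,R}(\xi)=\int_0^1\!\!\int_{|h|\le R}\Psi_n\big(L\xi-\tau h,\,L\xi+(1-\tau)h\big)\,h\,dh\,d\tau .$$
Note that $|V_{n,R}|\le CR^3$.

*Step 3: blow-up.* Fix a point $\xi$ as in (BV1). Conjugating $P$ and $g$ by $U_\xi$ replaces $\Psi_n$ by $\Psi_n(L\xi+\cdot,L\xi+\cdot)$, because the phases cancel.

The functions $g(L\xi+\cdot)$ tend to $g^\xi=e^{t\phi^\xi}$ boundedly and locally in measure, hence strongly as multiplication operators. By Lemma 4 and the uniform bound on $W$,
$$U_\xi WU_\xi^*\to W^\xi=(P^\xi g^\xi P^\xi+1-P^\xi)^{-1}\quad\text{strongly}.$$
So, by Lemma 4, the conjugated kernels and inner products in $\Psi_n$ converge pointwise. For each $\tau<1$, the remaining factor $g(L\xi+(1-\tau)h)$ converges in measure on $\{|h|\le R\}$. Therefore $V_{n,R}(\xi)$ tends to a limit $V_R(\xi)$, given by the same formula in terms of $P^\xi$ and $g^\xi$.

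This limit is zero if $|\xi|>1$. It is also zero if $\phi^\xi$ is constant, since then $g^\xi W^\xi P^\xi=P^\xi$.

The kernel $K^\xi(z,w)$ is invariant under simultaneous rotation of $\xi,z,w$, and it does not depend on $\xi$ inside $\mathbb D$. Hence $(\phi^+-\phi^-)\,\nu\cdot V_R$ has the form $\theta_R^{\rm b}(\phi^+,\phi^-)$ on $J_\phi\cap\mathbb D$. On $J_\phi\cap\mathbb T$, with $\nu=-\xi$, it has the form $\theta_R^{\rm e}(\phi^+,\phi^-)$. The two functions $\theta_R^{\rm b},\theta_R^{\rm e}$ do not depend on $\phi$ or $\xi$. Dominated convergence gives
$$\limsup_n\Big|\frac{\Phi_n'(t)}L-\int_{J_\phi\cap\mathbb D}\theta_R^{\rm b}(\phi^+,\phi^-)\,d\mathcal H^1-\int_{J_\phi\cap\mathbb T}\theta_R^{\rm e}(\phi^+,\phi^-)\,d\mathcal H^1\Big|\le \frac{CQ(\phi)}{\sqrt R}.\tag{3}$$

*Step 4: identification by discs.* Consider the function equal to $a$ on $r\mathbb D$ and to $b$ outside, where $r\in\{\frac12,1\}$. Put $\Delta=a-b$, so that $Q\le C\Delta^2$. The Toeplitz operator is now diagonal, and
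$$\Phi_n(t)=\sum_{j<n}\Big[\log\big(1+(e^{t\Delta}-1)\mu_j\big)-t\Delta\mu_j\Big],\qquad\mu_j=\mathbb P\big(\mathrm{Poisson}(r^2L^2)>j\big).$$
Write $j=r^2L^2+\sqrt2\,rLy$. The central limit theorem gives $\mu_j-q(y)\to0$ uniformly. The $t$-derivative of the summand is $O(\min(\mu_j,1-\mu_j))$, which is $O((1+y^2)^{-1})$ by Chebyshev's inequality. The upper end of the range of $y$ tends to $\infty$ for $r=\frac12$ and to $s$ for $r=1$.

The Riemann sums therefore converge. The limit of $\Phi'_n(t)/L$ is $2\pi r\Delta\Theta_\infty'(t\Delta)$ in the first case and $2\pi \Delta\Theta_s'(t\Delta)$ in the second. Comparing with (3) for these two functions,
$$|\theta_R^{\rm b}(a,b)-\Delta\Theta_\infty'(t\Delta)|+|\theta_R^{\rm e}(a,b)-\Delta\Theta_s'(t\Delta)|\le C\Delta^2R^{-1/2},$$
uniformly for bounded $a,b$. Insert this in (3) for the original $\phi$ and let $R\to\infty$. ∎

## 4. The determinant on the real axis

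For $b\in L^\infty(\mathbb R)$, define on the range of $P$
$$M[b]=\sqrt{\pi/2}\int_{\mathbb R}b(x)\langle\cdot,k_x\rangle k_x\,dx=\mathcal R^*b\,\mathcal R,\qquad\mathcal Rv=(\pi/2)^{1/4}v|_{\mathbb R}.$$
The operator $\mathcal R\mathcal R^*$ has kernel $\sqrt{\pi/2}\,K_n(x,y)$. As a quadratic form it is at most the operator with kernel
$$\sqrt{\pi/2}\,K(x,y)=(2\pi)^{-1/2}e^{-(x-y)^2/2},$$
which has norm 1. Together with (2), this gives
$$0\le M[1]\le I,\qquad\|M[b]\|\le\|b\|_\infty,\qquad\|M[b]\|_1\le CL\|b\|_\infty.\tag{4}$$

The trace asymptotics in the next proof are a variable-coefficient analogue of [KPTTZ, Lemma 2.3].

**Proposition 6.** Let $\alpha\in L^\infty(\mathbb R)$ be real, with $\eta\|\alpha\|_\infty\le1$, and let $\beta=e^{t\alpha}-1$. Locally uniformly on $S$, the operators $(I+M[\beta_L])^{-1}$ are bounded uniformly in $n$, and
$$L^{-1}\big(\log\det(I+M[\beta_L])-t\operatorname{Tr}M[\alpha_L]\big)\to2\int_{-1}^1\Xi(t\alpha)\,dx .$$

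*Proof.* By (4), the real part of
$$I+M[\beta_L]=(I-M[1])+M[e^{t\alpha_L}]$$
is at least $c>0$. This bounds the inverse. It also shows, again by (4), that the $t$-derivative of the logarithm is $O(L)$.

By Vitali's theorem it suffices to treat small $t$. For such $t$, (4) lets us pass to the limit term by term in the series for $L^{-1}\operatorname{Tr}\log(I+M[\beta_L])$. So it is enough to prove, for $b\in L^\infty$ and $m\ge1$, that
$$L^{-1}\operatorname{Tr}M[b_L]^m\to(2\pi m)^{-1/2}\int_{-1}^1b^m\,dx.\tag{5}$$

The left side equals $\int b(\xi)F_n(\xi)\,d\xi$. Here, with $x_1=x_{m+1}=L\xi$,
$$F_n(\xi)=\sqrt{\pi/2}\,\langle M[b_L]^{m-1}k_{x_1},k_{x_1}\rangle=(\pi/2)^{m/2}\int\prod_{i=1}^mK_n(x_i,x_{i+1})\prod_{i=2}^mb_L(x_i)\,dx_i .$$
We have $|F_n(\xi)|\le C\|k_{L\xi}\|^2$. By (2), this gives an integrable majorant and the limit $0$ for $|\xi|>1$.

Let $\xi\in(-1,1)$ be a Lebesgue point of $b$. The second bound in (2) holds for $K$ as well as for $K_n$. It lets us restrict the integral to $\big||x_i|-|x_1|\big|\le R$, with an error that tends to zero as $R\to\infty$, uniformly in $n$. On this set,
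$$|(K-K_n)(x_i,x_{i+1})|\le\mathbb P\big(\mathrm{Poisson}(|x_ix_{i+1}|)\ge n\big)\to0$$
uniformly. So we may replace $K_n$ by $K$, and then $b_L(x_i)$ by $b(\xi)$. What remains is $b(\xi)^{m-1}$ times the $m$-fold convolution of the standard Gaussian density at $0$, which is $(2\pi m)^{-1/2}$. This proves (5). ∎

## 5. From the Pfaffian to the two determinants

In this section $(\psi,\phi)$ is admissible and vanishes outside a bounded set. Extend $\phi$ by $\phi(\bar z)=\phi(z)$. Put
$$f=e^{t\psi_L},\qquad g=e^{t\phi_L},\qquad Z_N(t)=\mathbb Ee^{tX_N},$$
and let $g_0$ be the trace of $g$ on $\mathbb R$.

### 5.1 Exact formulas

For a polynomial $p$, write $\hat p(z)=p(z)e^{-z^2/2}$. With $y=\operatorname{Im}z$, let
$$\sigma=\operatorname{sgn}(y)\operatorname{erfc}(\sqrt2|y|),\qquad\omega=e^{2y^2}\sigma .$$
Then $|\omega|\le C/(1+|y|)$. For $y\ne0$, the derivative $\omega'=4y\omega-2\sqrt{2/\pi}$ is bounded. Define a skew form and a linear functional on polynomials by
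$$\Omega(p,r)=\frac1{\sqrt{8\pi}}\iint_{\mathbb R^2}f(x)f(x')\operatorname{sgn}(x'-x)\hat p(x)\hat r(x')\,dx\,dx'-\frac i{\sqrt{2\pi}}\int_{\mathbb C}g\,\sigma\,\hat p(\bar z)\hat r(z)\,dz,$$
$$\ell(p)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}f\hat p\,dx .$$
Adjoin a symbol $*$, and extend $\Omega$ as a skew form by $\Omega(p,*)=\ell(p)$. Let $\Omega_N(t)$ be the matrix of $\Omega$ on $e_0,\dots,e_{N-1}$ if $N$ is even, and on $e_0,\dots,e_{N-1},*$ if $N$ is odd. Sinclair's theorem [Si] gives, for both parities,
$$Z_N(t)=\operatorname{Pf}\Omega_N(t)/\operatorname{Pf}\Omega_N(0).\tag{6}$$
Both sides are entire in $t$.

Let $\mathcal Dr=zr-r'$. Then $\widehat{\mathcal Dr}=-(\hat r)'$ and $\mathcal De_k=\sqrt{k+1}\,e_{k+1}-\sqrt k\,e_{k-1}$. Put
$$H_n=\big(\Omega(e_j,\mathcal De_k)\big)_{0\le j,k<n}.$$
We identify operators on the range of $P$ with their matrices in the basis $(u_j)$.

The operator $\mathcal D$ underlies the skew-orthogonal polynomials of [FN]. The next lemma extends the integration by parts carried out for discs in [BL, Section 3].

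**Lemma 7.** We have $H_n=T[g]+M[f^2-g_0]+E+F$, where
$$E_{jk}=-i\sqrt{\pi/2}\int_{\mathbb C\setminus\mathbb R}\omega\,\bar u_ju_k\,d(\partial g),\qquad F_{jk}=\sqrt{\pi/8}\iint\operatorname{sgn}(x'-x)f(x)u_j(x)u_k(x')\,dx\,df(x').$$
Also $\ell(\mathcal De_k)=2^{-1/2}\int u_k\,df$. In particular, at $t=0$ we have $\Omega(e_j,\mathcal De_k)=\delta_{jk}$ and $\ell(\mathcal De_k)=0$ for all $j,k$.

*Proof.* Note that $\hat e_j(\bar z)\hat e_k(z)=\pi e^{2y^2}\bar u_j(z)u_k(z)$, and that $\hat e_j=\sqrt\pi\,u_j$ on $\mathbb R$. For a.e. $x$, integration by parts gives
$$-\int f(x')\operatorname{sgn}(x'-x)(\hat e_k)'(x')\,dx'=2f(x)\hat e_k(x)+\int\operatorname{sgn}(x'-x)\hat e_k(x')\,df(x').$$
So the first part of $\Omega$ contributes $M[f^2]+F$. The formula for $\ell(\mathcal De_k)$ follows in the same way.

For the second part, use $\hat e_j(\bar z)(\hat e_k)'(z)=\partial\big(\hat e_j(\bar z)\hat e_k(z)\big)$. Integration by parts turns that part into
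$$-\frac i{\sqrt{2\pi}}\int\hat e_j(\bar z)\hat e_k(z)\,d\big(\partial(g\sigma)\big).$$
Gaussian decay removes the terms at infinity. By (BV2), with $\delta_{\mathbb R}$ denoting length measure on $\mathbb R$,
$$\partial(g\sigma)=\sigma\,\partial g|_{\mathbb C\setminus\mathbb R}+i\sqrt{2/\pi}\,e^{-2y^2}g-ig_0\delta_{\mathbb R}.$$
These three terms give $E$, $T[g]$ and $-M[g_0]$. ∎

The next identity rests on Cayley's formula for bordered skew determinants. The idea of pairing consecutive sizes is in the spirit of the Forrester–Rains relations between orthogonal and unitary ensembles [FR].

**Lemma 8.** With the same $f$ and $g$ for both matrix sizes,
$$Z_N(t)Z_{N+1}(t)=\det\mathbf H(t),\qquad\mathbf H=\begin{pmatrix}H_N&(\Omega(e_j,1))_{j<N}\\(\ell(\mathcal De_k))_{k<N}&\ell(1)\end{pmatrix}.$$

*Proof.* Consider the matrix of $\Omega$ on $e_0,\dots,e_N,*$. For $I\subset\{e_N,*\}$, let $d_I$ be its principal minor on $\{e_0,\dots,e_{N-1}\}\cup I$. Let $d$ be the minor with rows $e_0,\dots,e_{N-1},*$ and columns $e_0,\dots,e_N$. The Desnanot–Jacobi identity and skew symmetry give
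$$d_\emptyset\,d_{\{e_N,*\}}=d_{\{e_N\}}d_{\{*\}}+(-1)^Nd^2 .$$
Skew determinants of odd size vanish. So for either parity, $d^2=\det\Omega_N\det\Omega_{N+1}$.

Changing the columns to $\mathcal De_0,\dots,\mathcal De_{N-1},1$ shows that $d$ is a multiple of $\det\mathbf H$ by a nonzero constant independent of $t$. By (6), $(Z_NZ_{N+1})^2$ is a constant multiple of $(\det\mathbf H)^2$. The functions $Z_NZ_{N+1}$ and $\det\mathbf H$ are entire and equal $1$ at $t=0$, so they coincide. ∎

### 5.2 A zero-free disc

**Proposition 9.** There is $\delta_0>0$, independent of $N$ and $L$, such that $Z_N(t)\ne0$ for $|t|\le\delta_0$.

*Proof.* Put
$$\varepsilon=\|f-1\|_\infty+\|g-1\|_\infty+|df|(\mathbb R).$$
For $|t|\le1$ we have $\varepsilon\le C|t|$, uniformly in $L$. Assume $\varepsilon\le1$. We show that $\mathbf H(t)$ is invertible when $\varepsilon$ is small. The matrix $F$ need not be small in the Euclidean operator norm, so we use a different norm.

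Split $\{0,\dots,N-1\}$ into blocks $I_m=\{j<N:m^2\le j<(m+1)^2\}$. Treat the last coordinate of $\mathbb C^{N+1}$ as one more block. Let $\|\cdot\|_*$ be the maximum of the Euclidean norms of the blocks. The induced norm of a matrix is at most the maximum, over block rows, of the sum of the operator norms of the blocks in that row.

*Localisation of a block.* Put $\varrho_m(z)=e^{||z|-m|}$ and $\tilde v=\partial v-\bar zv/2$. For $u,v$ in the span of the $u_j$, we have $\partial(\bar uv)=\bar u\tilde v$. We claim that every unit vector $v$ in the span of $\{u_j:j\in I_m\}$ satisfies
$$|v|\le C\varrho_m^{-2},\qquad\|\varrho_mv\|+\|\varrho_m\tilde v\|\le C.\tag{7}$$
The first bound follows from (1) and Cauchy–Schwarz. For the second, note that
$$\tilde u_0=-\bar zu_0,\qquad\tilde u_j=j^{-1/2}(j-|z|^2)u_{j-1}\quad(j\ge1).$$
Each of the families $(u_j)$ and $(\tilde u_j)$ is orthogonal for every radial weight. So it suffices to take $v=u_j$. That case follows from (1), since $j^{-1/2}\big|j-|z|^2\big|\le\big(1+\big||z|-\sqrt j\big|\big)^2$ for $j\ge1$.

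Let $u,v$ be unit vectors belonging to blocks $m,l$. Since $\varrho_m\varrho_l\ge e^{|m-l|}$, (7) gives
$$\int_{\mathbb C}|u|(|v|+|\tilde v|)+\int_{\mathbb R}|uv|\le Ce^{-|m-l|},\qquad\int_{\mathbb R}|u|\le C.\tag{8}$$

*The blocks of $\mathbf H(t)-\mathbf H(0)$.* By (8), the $(m,l)$ blocks of $T[g]-I$ and $M[f^2-g_0]$ have norm at most $C\varepsilon e^{-|m-l|}$. The same holds for $E$, because integration by parts in each half-plane gives
$$\int_{\mathbb C\setminus\mathbb R}\omega\,\bar uv\,d(\partial g)=\int_{\mathbb C}(g-1)\,\bar u\,\big(\tfrac i2\omega'v-\omega\tilde v\big)+i\int_{\mathbb R}(g_0-1)\bar uv .$$

The $(m,l)$ block of $F$ and the $l$-th block of the row $(\ell(\mathcal De_k))_k$ have norm at most $C\int\varrho_l^{-2}|df|$. The sum of this over $l$ is at most $C\varepsilon$.

Finally, apply (8) with $v=u_0$ to the definitions of $\Omega$ and $\ell$. Each block of the last column of $\mathbf H$ has norm at most $C$ and differs from its value at $t=0$ by at most $C\varepsilon$.

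Thus $\|\mathbf H(t)-\mathbf H(0)\|_*\le C\varepsilon$. Moreover,
$$\mathbf H(0)=\begin{pmatrix}I&b\\0&1\end{pmatrix}\quad\text{with }\|b\|_*\le C,$$
so $\|\mathbf H(0)^{-1}\|_*\le C$. Hence $\mathbf H(t)$ is invertible for small $\varepsilon$, and Lemma 8 gives $Z_N(t)\neq0$. ∎

### 5.3 An upper bound in a strip

Now take
$$n=N-1,\qquad\alpha=2\psi-\phi_0,\qquad\beta=e^{t\alpha}-1,\qquad\eta=(1+2\|\psi\|_\infty+\|\phi\|_\infty)^{-1}.$$
Then $L=\sqrt n-s/\sqrt2+o(1)$, so Sections 2–4 apply. Set
$$A=T[g]\,(I+M[\beta_L]).$$
By Propositions 5 and 6, $\|A^{-1}\|\le C$ locally uniformly on $S$.

**Proposition 10.** Locally uniformly on $S$, $\;|Z_N(t)|^2\le|\det A(t)|\,e^{o(\sqrt N)}$.

*Proof.* *Step 1: $\|H_n-A\|_1=o(L)$.* Since $g_0\beta_L=f^2-g_0$, Lemma 7 gives
$$H_n-A=\sqrt{\pi/2}\int_{\mathbb R}\beta_L(x)\,\langle\cdot,k_x\rangle\,P\big(g_0(x)-g\big)k_x\,dx+E+F .$$

The first term has trace norm at most
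$$CL\int_{\mathbb R}\|k_{L\xi}\|\,\big\|(\phi_L-\phi_0(\xi))k_{L\xi}\big\|\,d\xi .$$
The integrand tends to zero a.e., by (BV2) and the $L^2$ convergence in Lemma 4. It has an integrable majorant by (2). So this term is $o(L)$.

Next, $E$ is an integral of the rank-one operators $\langle\cdot,k_z\rangle k_z$, which have bounded trace norm. By (BV3) and dominated convergence,
$$\|E\|_1\le CL\int_{\mathbb C\setminus\mathbb R}\frac{|\nabla\phi|(d\xi)}{1+L|\operatorname{Im}\xi|}=o(L).$$

For a unit vector $v$ in the range of $P$, we have $\int_{\mathbb R}|v|\le Cn^{1/4}$. To see this, use Cauchy–Schwarz and (4) on $|x|\le2\sqrt n$, and (2) elsewhere. Hence the vectors
$$a_{x'}=\int\operatorname{sgn}(x'-x)f(x)k_x\,dx$$
have norm $O(n^{1/4})$. Since $F=\sqrt{\pi/8}\int\langle\cdot,k_{x'}\rangle a_{x'}\,df(x')$, we get $\|F\|_1=O(n^{1/4})$.

*Step 2: the border.* Let $\Gamma(t)$ be the matrix of $\Omega$ with rows $e_0,\dots,e_{N-1}$ and columns $\mathcal De_0,\dots,\mathcal De_{N-2},1$. If $N$ is odd, append $*$ to both lists. By (6),
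$$Z_N(t)^2=\det\Gamma(t)/\det\Gamma(0).$$

At $t=0$, the first $n$ columns of $\Gamma$ are the first $n$ standard basis vectors, and $\ell(1)=1$. So $|\det\Gamma(0)|=|\lambda(e_{N-1})|$, where $\lambda=\Omega(1,\cdot)$ for even $N$ and $\lambda=\ell$ for odd $N$, both taken at $t=0$.

Both functionals vanish on $\mathcal De_k$ for $k\ge1$, so
$$\lambda(e_{k+1})=\sqrt{k/(k+1)}\,\lambda(e_{k-1}).$$
The initial values are $\Omega(1,e_1)=1$ and $\ell(e_0)=1$. Hence $|\det\Gamma(0)|\ge N^{-1/2}$.

The matrix $\Gamma(t)$ is $H_n$ bordered by at most two rows and two columns. By (8), $\Omega(e_j,e_k)$ and $\ell(e_j)$ are bounded, so the border entries are $O(\sqrt N)$. Therefore
$$\Gamma=(A\oplus I)(I+A_1+A_2),\qquad\|A_1\|_1=o(\sqrt N),\quad\operatorname{rank}A_2\le4,\quad\|A_2\|\le CN.$$
The singular values satisfy $s_{j+4}(A_1+A_2)\le s_j(A_1)$. So Weyl's inequality gives
$$|\det(I+A_1+A_2)|\le\prod_j\big(1+s_j(A_1+A_2)\big)\le(CN)^4e^{\|A_1\|_1}=e^{o(\sqrt N)}.\qquad∎$$

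## 6. Proofs of the main results

### Proof of Theorem 1

Assume first that $\psi$ and $\phi$ vanish outside a bounded set. Let $a_N(t)=\log\det A(t)$. Up to a set of zero length, the jump set of the even extension of $\phi$ consists of $J_\phi$ and its mirror image. So Propositions 5 and 6 give
$$N^{-1/2}\big(a_N(t)-ta_N'(0)\big)\to2\Lambda(t)\quad\text{locally uniformly on }S.\tag{9}$$
The function $Y_N=Z_N^2e^{-a_N}$ is holomorphic on $S$. By Proposition 10,
$$Y_N(0)=1,\qquad\log|Y_N|\le o(\sqrt N)\quad\text{locally uniformly on }S.\tag{10}$$

*Part (b).* Choose $\delta>0$ with $2\delta<\min(\delta_0,\eta)$. By Proposition 9, $\log Y_N$ is holomorphic on $|t|\le2\delta$. The Borel–Carathéodory inequality and (10) give $\log Y_N=o(\sqrt N)$ uniformly on $|t|\le\delta$. Cauchy's estimate for the derivative at $0$ then gives
$$2\,\mathbb EX_N=a_N'(0)+o(\sqrt N).$$
Together with (9), this proves (b). It also shows that, locally uniformly on all of $S$,
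$$N^{-1/2}\log\big|\mathbb Ee^{t(X_N-\mathbb EX_N)}\big|=\operatorname{Re}\Lambda(t)+\frac{\log|Y_N(t)|}{2\sqrt N}+o(1).\tag{11}$$

*Part (a).* By (10) and (11), $\Lambda_N\le\Lambda+o(1)$ locally uniformly on $\mathbb R$. On $\mathbb R$ the functions $\Lambda_N$ are convex and nonnegative, so they are equi-Lipschitz on compact intervals.

Suppose that $\Lambda_N(t_0)\le\Lambda(t_0)-c$ along a subsequence, for some real $t_0\ne0$ and some $c>0$. The left side of (11) is at most $\Lambda_N(\operatorname{Re}t)$. By equicontinuity, there is a fixed closed disc $B_0\subset S\setminus\{0\}$ centred at $t_0$ such that
$$\log|Y_N|\le-c\sqrt N\quad\text{on }B_0$$
for large $N$ in the subsequence.

Take an open rectangle $O$, with compact closure in $S$, that contains $0$ and $B_0$. Let $\gamma>0$ be the harmonic measure of $\partial B_0$ in $O\setminus B_0$, seen from $0$. Since $\log|Y_N|$ is subharmonic, (10) gives
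$$0=\log|Y_N(0)|\le-\gamma c\sqrt N+o(\sqrt N).$$
This is a contradiction, so (a) holds.

*Removing the support assumption.* For $R\ge5$, set $\psi$ and $\phi$ equal to zero outside $R\mathbb D$. The new pair is admissible and has the same $\Lambda$. Call its statistic $X_N^R$ and its generating function $Z_N^R$.

We have $X_N=X_N^R$ unless $\|G_N\|\ge RL$. The standard bound
$$\mathbb P(\|G_N\|\ge2\sqrt N+x)\le e^{-x^2/2}$$
[DS, Theorem II.13] shows that this event has probability at most $e^{-(R-3)^2N/2}$ for large $N$. Both statistics are bounded by $C_0N$, where $C_0=\|\psi\|_\infty+\|\phi\|_\infty$. So their means differ by $o(1)$, and
$$|Z_N(t)-Z_N^R(t)|\le2e^{C_0|t|N-(R-3)^2N/2}.$$

The case already proved gives $|Z_N^R(t)|\ge e^{-C_0|t|N-O(\sqrt N)}$, both for each real $t$ and uniformly on a small complex disc. For such $t$, we get $Z_N/Z_N^R\to1$ provided $4C_0|t|<(R-3)^2$. For (a), choose $R$ large in terms of $t$. For (b), take $R=5$ and decrease $\delta$. ∎

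### Proof of Corollary 2

(i) By Theorem 1(b) and Cauchy's formula, $\kappa_p(X_N)/\sqrt N=\Lambda_N^{(p)}(0)$ tends to $\Lambda^{(p)}(0)$ and is bounded by $Cp!\,\delta^{-p}$. Admissible pairs form a vector space, and jumps and traces are linear. So polarisation gives the joint cumulants. After division of the statistics by $N^{1/4}$, all cumulants of order at least three tend to zero, which gives the Gaussian limit.

(ii) Let $v_N^2=\operatorname{Var}X_N\sim\Lambda''(0)\sqrt N$. By the uniform bound in (i), for a small $c>0$,
$$\log\mathbb Ee^{i\theta(X_N-\mathbb EX_N)/v_N}=-\theta^2/2+O(|\theta|^3N^{-1/4})\qquad(|\theta|\le cN^{1/4}).$$
Esseen's smoothing inequality gives the rate $O(N^{-1/4})$. If $X_N$ is integer-valued, Chebyshev's inequality shows that it has an atom of mass at least $c/v_N$. So the rate cannot be improved.

(iii) Apply Theorem 1(a) to the pair $\sum_it_i(\psi^i,\phi^i)$. The limiting cumulant generating function is finite on $\mathbb R^d$. It is differentiable, by differentiation under the integral sign, because $\Theta_s'(x)=O(|x|)$ for bounded $x$ and the jumps are square integrable on $\overline{\mathbb D}$. The Gärtner–Ellis theorem [DZ, Theorem 2.3.6] gives the claim. ∎
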